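# Skipping Abstract Machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crumbling abstract machines simulate $n$ call-by-value steps from a term of size $m$ in time $O((n+1)\,m)$. We give a machine that skips the code in which nothing happens. It runs in time $O(m+n)$ on closed terms and $O(m+n\sqrt m)$ on open terms. The second bound extends to strong evaluation.

We then ask whether the square root is necessary. For evaluators whose results can be applied to further arguments, we prove that open call-by-value has exactly the same overhead exponent as online set disjointness. The exponent $1/2$ is optimal for them if and only if the Online Matrix-Vector conjecture holds.

## 1 Introduction

The subject of this paper is the price of one evaluation step. A $\beta$-step is not an atomic operation, so abstract machines are analysed with two parameters: the number $n$ of steps and the size $m$ of the initial term.

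**Bilinear bounds.** Accattoli, Condoluci, Guerrieri, and Sacerdoti Coen [1] prove that their crumbling machines implement call-by-value (CbV) with conditionals in *bilinear* time $O((n+1)\,m)$, on both closed and open terms. Bilinear bounds were later obtained for strong evaluation, which also reduces under abstractions [3, 9]. Recent work still describes the most efficient CbV machines as bilinear [15]. For closed terms, local environments can replace the factor $m$ by $\log m$ [2]. For open and strong CbV we know of no earlier bound with a sublinear factor.

**This paper.** We lower the overhead in all three settings.

> **Main Theorem.** The first $n$ steps of the right-to-left CbV evaluation of a term of size $m$ can be simulated, one by one, on a deterministic random access machine in time
>
> 1. $O(m+n)$ for weak evaluation of closed terms;
> 2. $O(m+n\sqrt m)$ for weak evaluation of open terms;
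> 3. $O(m+n\sqrt m)$ for strong evaluation.
>
> If the evaluation ends after $n$ steps, the machine halts within the same bound with a shared representation of the result.

### 1.1 Content of the Paper

**The machine.** Sections 3 and 4 introduce the *Skipping Machine*. It visits the code in the order given by crumbling, but never copies code and never builds the inert parts of a result. Its cost reduces to that of one search operation. Sections 5–7 implement this operation and prove the three bounds.

**Optimality.** The first bound is optimal for any machine that reads its input and reports each step. One would like the same bound for open terms. Section 8 studies *sessions*, in which earlier results are applied to new arguments. It shows, with no hypothesis, that the best overhead exponent for open sessions equals the exponent of online set disjointness. It also shows that the open and strong exponents are $1/2$ exactly when the Online Matrix-Vector (OMv) conjecture [13] is true. Other fine-grained hypotheses have recently been refuted [7], so both directions are useful: a refutation of OMv would give a faster evaluator.

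For a single run on a term given in advance, our lower bound is weaker. It is a reduction from $k$-Clique, and it gives conditional optimality only among combinatorial algorithms.

### 1.2 The Cost Model

We use a random access machine (RAM) with words of $\Theta(\log(m+n))$ bits. The input is a syntax tree with $m$ nodes, in which bound occurrences point to their binders. As in [1], $n$ counts conditional and error steps as well as $\beta$-steps. All bounds include preprocessing and the search for redexes.

### 1.3 Related Work

**Environments.** Closures go back to Landin [14]. Accattoli and Barras [2] observed that they give a logarithmic dependency on $m$ for closed terms, working with call-by-name and call-by-need. Our closed bound combines this observation with crumbling and with known level ancestor structures [8, 11]. The open and strong cases need more, because evaluation may traverse a large amount of code without meeting a redex.

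**Open and strong evaluation.** Keeping inert terms shared is the basis of the machines in [4, 5]. Strong evaluation by iterating weak evaluation follows Grégoire and Leroy [12], and recording whether an environment entry is normal follows Accattoli [6]. On pure terms, our strong strategy is the one implemented by Biernacka, Charatonik, and Drab [9]. The machine of [3] implements a different strategy, in the value substitution calculus, which we do not treat. Both machines share evaluations and can be exponentially faster than $n$ on particular terms. Our improvement concerns the worst case.

**Data structures.** Square-root decompositions, dyadic intervals, and the separation of large from small sets are standard tools; see for instance [10] for set intersection. The removal of polynomial preprocessing by cutting a matrix into blocks comes from [13].

Proofs omitted from the body are in the Technical Appendix.

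## 2 The Calculi

We use the conditional fireball calculus of [1].

$$
\begin{array}{lrcl}
\text{Terms} & t,u,s &::=& v \mid t\,u \mid \mathsf{if}\ t\ \mathsf{then}\ u\ \mathsf{else}\ s\\
\text{Values} & v &::=& x \mid \lambda x.t \mid \mathsf{true}\mid\mathsf{false}\mid\mathsf{err}\\
\text{Fireballs} & f &::=& v\mid i\\
\text{Inert terms} & i &::=& x\,f \mid i\,f \mid \mathsf{if}\ x\ \mathsf{then}\ t\ \mathsf{else}\ u \mid \mathsf{if}\ i\ \mathsf{then}\ t\ \mathsf{else}\ u\\
\text{Right contexts} & R &::=& \langle\cdot\rangle \mid t\,R\mid R\,f\mid \mathsf{if}\ R\ \mathsf{then}\ t\ \mathsf{else}\ u
\end{array}
$$

A value is *practical* if it is not a variable. Weak evaluation $\to$ is the closure under right contexts of the following root rules.

$$
\begin{array}{rcll}
(\lambda x.t)\,f&\mapsto& t\{x\leftarrow f\}\\
\mathsf{if}\ \mathsf{true}\ \mathsf{then}\ t\ \mathsf{else}\ u&\mapsto& t\\
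\mathsf{if}\ \mathsf{false}\ \mathsf{then}\ t\ \mathsf{else}\ u&\mapsto& u\\
\mathsf{if}\ v\ \mathsf{then}\ t\ \mathsf{else}\ u&\mapsto&\mathsf{err}&\text{if $v$ is an abstraction or }\mathsf{err}\\
v\,f&\mapsto&\mathsf{err}&\text{if }v\in\{\mathsf{true},\mathsf{false},\mathsf{err}\}
\end{array}
$$

In [1] the last rule is printed with an arbitrary argument, while the machines evaluate the argument first. We follow the machines, which makes $\to$ deterministic. The restriction to closed terms is Closed CbV.

**Terms as trees.** The children of an application are ordered as argument, function. Those of a conditional are ordered as guard, first branch, second branch. Preorder and postorder always refer to this ordering.

- A *bite* is an application or conditional node. Its *head* is its function or its guard.
- A *cut* is a bite whose head is a practical value.
- An edge is *weak* if it leads to an argument, a function, or a guard.
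- A *body* is the root or the target of an edge that is not weak.
- The *region* of a node $p$ consists of $p$ and the nodes reachable from it by weak edges. It is ordered by postorder, written $\prec$.

In a region, a bite comes immediately after its head.

**Lemma 2.1 (Cuts).**

1. A term is a fireball iff the region of its root contains no cut.
2. A context is a right context iff its hole is in the region of its root and no cut of this region precedes the hole.
3. A fireball has no $\to$-step. Every other term has exactly one, which contracts the first cut in the region of its root.
4. A closed fireball is a practical value.

**Strong evaluation.** A term is *normal* if it contains no cut. The strong step of a non-normal term $t$ is its weak step if $t$ is not a fireball. Otherwise it is the strong step of the first non-normal child of $t$, performed in place.

The *tasks* of a fireball are its maximal subterm occurrences that are not fireballs, listed in preorder.

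**Lemma 2.2 (Tasks).** The tasks of a fireball $f$ are its maximal bodies that are not fireballs, and $f$ is normal iff it has no task. The strong evaluation of $f$ consists of the strong evaluations of its tasks, in order and in place.

## 3 Skipping, Informally

**Why crumbles are too large.** Consider

$$(\lambda g.\,g\,(g\cdots(g\,z)))\ (\lambda y.\,z\,y\cdots y),$$

with $k$ calls to $g$ and $k$ arguments $y$. The term has size $O(k)$ and reaches a fireball in $k+1$ steps. This fireball has $k^2$ distinct application subterms. Any representation of it as a directed acyclic graph, or as a crumble in the sense of [1], therefore has size $\Omega(k^2)$. To beat the bilinear bound we have to change the representation.

**Patches.** We represent an evaluated subterm by its original code, an environment, and a list of *patches*. A patch records a place where a redex was fired, together with its result. Untouched code costs nothing, and each step creates at most one patch.

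**Hot bites.** It remains to find the next redex without reading the untouched code. A bite can fire for two reasons. The first is that its head has just been evaluated to a practical value, which is a local test. The second is that its head is a practical value or a variable bound to one. We call such a bite *hot*. Finding the next hot bite is a search in a fixed sequence, for a set of variables that grows by at most one element per $\beta$-step.

## 4 The Skipping Machine

### 4.1 States and Transitions

**Code.** Fix the initial term $t_0$. For a node $p$, let $t_p$ be the subterm at $p$, and let $\mathrm{lev}(p)$ be the number of abstractions strictly above $p$. Rename variables so that an abstraction $p$ binds $x_{\mathrm{lev}(p)+1}$, where no $x_\ell$ is free in $t_0$. Add three isolated nodes of level $0$ for the constants.

The *crumble* of a body is the list of bites in its region, in the order $\prec$. This is the order of the crumbled form of [1], read from right to left. All crumbles, levels, and preorder intervals of subtrees are computed in time $O(m)$.

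**Closures.** The following notions are defined by mutual induction.

- An *environment* $e$ is a list $e(1),\dots,e(|e|)$ of closures and *names*. Names are fresh variables $y_1,y_2,\dots$, used only in Section 7. A name reads back to itself.
- A *triple* $(p,e,L)$ consists of a node $p$, an environment of length $\mathrm{lev}(p)$, and a list $L$ of *patches* $(q,c)$. Each $c$ is a closure. The nodes $q$ are bites in the region of $p$, listed in $\prec$-order, and none is above another.
- The *read-back* $(p,e,L){\downarrow}$ is obtained from $t_p$ by replacing the subterm at $q$ with $c{\downarrow}$ for each patch $(q,c)$, and each remaining occurrence of $x_\ell$ with $e(\ell){\downarrow}$ for $\ell\le|e|$.
- A *closure* is a triple $(p,e,L)$ that reads back to a fireball, where $p$ is neither patched nor a variable $x_\ell$ for which $e(\ell)$ is a closure.

No $x_\ell$ is free in a read-back, so these replacements capture no variables. A node *survives* if it is not at or below a patched node.

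The read-back of a closure $(p,e,L)$ has the same root constructor as $t_p$. We call the closure *practical* if $t_p$ is a practical value; in that case $L$ is empty.

A triple that reads back to a fireball is turned into a closure with the same read-back by

$$
\mathrm{cl}(p,e,L)=\begin{cases}
c&\text{if $L$ is the single patch }(p,c),\\
e(\ell)&\text{if }t_p=x_\ell\text{ and $e(\ell)$ is a closure},\\
(p,e,L)&\text{otherwise.}
\end{cases}
$$

**States.** A *state* is $(b,e,L,K)$, where $b$ is a body, $(b,e,L)$ is a triple, and $K$ is a stack of frames. A *frame* $(b,e,L,q)$ is a triple with one further, last patch at $q$ that contains a hole. It reads back to a context. A state reads back to $(b,e,L){\downarrow}$ plugged into the contexts of its frames, the top frame being innermost.

*Initial* states have the form $(b,e,\epsilon,\epsilon)$. To evaluate $t_0$, take its root and the empty environment.

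**Search.** Put

$$P(e)=\{\ell\le|e| : e(\ell)\text{ is a practical closure}\}.$$

A bite is *hot for $e$* if its head is a practical value or a variable $x_\ell$ with $\ell\in P(e)$. The partial function $\mathrm{next}(b,e,L)$ is defined as follows.

- If $L$ is empty, it is the first hot bite in the crumble of $b$.
- If $L$ ends with $(q_0,c)$, where $c$ is practical and $q_0$ is the head of a bite, it is that bite.
- In every other case it is the first hot bite in the crumble of $b$ after the last patched node.

We call the search in the first and third clauses a *hot search*.

**Transitions.** Suppose that $q=\mathrm{next}(b,e,L)$ exists. Every patched node precedes $q$, so $L=L_0L_aL_h$. Here $L_h$ contains the patches at or below the head of $q$, and $L_a$ those at or below its argument. For a conditional, $L_a$ is empty. Let

$$c_h=\mathrm{cl}(\mathrm{head}(q),e,L_h),\qquad F=(b,e,L_0,q).$$

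The state $(b,e,L,K)$ makes one of the following *principal* transitions.

| Case | Next state |
|---|---|
| $q$ is an application and $c_h=(p,e',\epsilon)$, with $p$ an abstraction of body $b'$ | $(b',\ e'\cdot\mathrm{cl}(\mathrm{arg}(q),e,L_a),\ \epsilon,\ F::K)$ |
| $q$ is a conditional and $c_h$ is a Boolean selecting the branch $b'$ | $(b',\ e,\ \epsilon,\ F::K)$ |
| otherwise | $(b,\ e,\ L_0\cdot(q,(\mathsf{err},\epsilon,\epsilon)),\ K)$ |

If $\mathrm{next}(b,e,L)$ is undefined and the stack is not empty, the machine makes a *return* transition:

$$(b,e,L,(b',e',L',q)::K)\ \leadsto\ (b',e',L'\cdot(q,\mathrm{cl}(b,e,L)),K).$$

If it is undefined and the stack is empty, the state is *final*, with result $\mathrm{cl}(b,e,L)$.

### 4.2 The Implementation Theorem

A state $(b,e,L,K)$ is *sound* if two conditions hold. Every frame in $K$ reads back to a right context. Moreover, if $L=L'\cdot(q_0,c)$, then $(b,e,L',q_0)$ reads back to a right context.

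**Lemma 4.1 (Search).** In a sound state, $\mathrm{next}(b,e,L)$ is the first cut in the region of the root of $(b,e,L){\downarrow}$. It is undefined iff this term is a fireball.

**Theorem 4.2 (Implementation).** Along an execution from an initial state, all transitions are well defined and all states are sound. Moreover:

1. *Principal projection:* a principal transition reads back to one $\to$-step.
2. *Overhead transparency:* a return preserves the read-back.
3. *Halt:* a final state reads back to a fireball.
4. *Overhead bound:* there are at most as many returns as principal transitions.

Hence the state after $n$ principal transitions reads back to the $n$-th reduct, and the machine halts iff weak evaluation terminates.

### 4.3 Complexity up to Search

Environments form a tree, in which $e\cdot c$ is a child of $e$. Extending an environment adds a leaf. Looking up $e(\ell)$ asks for the ancestor of $e$ at depth $\ell$. We use the following published result.

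**Fact 4.3 (Dietz [11]; Alstrup and Holm [8]).** Starting from a single root, any online sequence of $k$ leaf additions and level ancestor queries can be executed on a RAM in time $O(k)$.

Consider an execution with $n$ principal transitions. It has at most $2n$ transitions. It creates at most $n$ patches, one for each error transition and one for each popped frame.

We store $L$ as a stack and obtain $L_h$ and $L_a$ by popping, using preorder intervals to test ancestry. A patch leaves its stack at most once. It is then discarded or stored in one closure, whose list is never split. All splittings together therefore cost $O(n)$. The rest of a transition consists of a constant number of pointer operations, environment operations, and hot searches. This proves the next lemma.

**Lemma 4.4 (Cost up to search).** After preprocessing, an execution with $n$ principal transitions creates $O(n+1)$ closures, environments, and patches. Each patch belongs to at most one closure. The execution takes time $O(n+1)$, plus the cost of $O(n+1)$ hot searches.

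**Reading the result.** The root constructor of a result is available in constant time. The unshared result can be printed in time linear in its size, by a preorder traversal that enters the closures in patches and environments. Indeed, patches are met in list order, and each closure entered contributes a constructor. Alternatively, writing one explicit substitution for each closure gives a shared term in time $O((n+1)\,m)$.

## 5 The Closed Case

If $t_0$ is closed, every closure reads back to a closed fireball, and so is practical by Lemma 2.1(4). Thus $P(e)=\{1,\dots,|e|\}$, and a bite in the current crumble is hot iff its head is a value.

This condition does not depend on $e$. One backward scan of each crumble tabulates the answers to all hot searches, in total time $O(m)$. Lemma 4.4 now gives the first bound.

**Theorem 5.1 (Constant overhead).** An execution from a closed term of size $m$ with $n$ principal transitions can be implemented on a RAM in time $O(m+n)$.

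## 6 The Open Case

For open terms, hotness depends on the environment. Fix a sequence $a_1,\dots,a_M$ of labels in $\{0,\dots,m\}\cup\{\bot\}$, with $M\le m$. For $S\subseteq\{0,\dots,m\}$, define the *successor query*

$$\mathrm{succ}(S,i)=\min\{j\ge i: a_j\in S\},$$

with value $\infty$ if there is no such $j$.

**Lemma 6.1 (Successors).** After $O(m)$ preprocessing, sets can be represented so that each of the following takes time $O(\sqrt m)$: creating the empty set, creating $S\cup\{\ell\}$ while keeping $S$, and computing $\mathrm{succ}(S,i)$.

Let $W$ be the concatenation of the crumbles of all bodies, with the bodies taken in preorder. Label a bite by $0$ if its head is a practical value, by $\ell$ if its head is $x_\ell$, and by $\bot$ otherwise.

Store the set $\{0\}\cup P(e)$ with each environment $e$. Extending an environment inserts at most one element. A hot search is one successor query on $W$, where an answer outside the current crumble means that the search fails. Lemmas 4.4 and 6.1 give the second bound.

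**Theorem 6.2 (Square-root overhead).** An execution from any term of size $m$ with $n$ principal transitions can be implemented on a RAM in time $O(m+n\sqrt m)$.

## 7 The Strong Case

By Lemma 2.2, we have to enumerate the tasks of a closure. The enumeration must skip normal code. It must also skip long chains of closures that lead to a single task.

**Names.** A term is *$d$-bounded* if no name $y_j$ with $j>d$ is free in it. In such a term, let an abstraction with $k$ abstractions strictly above it bind $y_{d+k+1}$. A subterm below $k$ abstractions is then $(d+k)$-bounded, and we say that it has *depth* $d+k$. For a $d$-bounded fireball $f$, let $\mathrm{tasks}_d(f)$ be its list of tasks, each paired with its depth.

**Spots.** A closure is *normal* if its read-back is normal. Put

$$U(e)=\{\ell\le|e|:e(\ell)\text{ is a non-normal closure}\}.$$

For a closure $c=(p,e,L)$, a node $j$ of $t_p$ is a *candidate* in three cases:

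- (a) $j$ is patched with a non-normal closure;
- (b) $j$ survives and is a variable $x_\ell$ with $\ell\in U(e)$;
- (c) $j\neq p$ is a surviving body whose crumble contains a bite hot for $e$.

A *spot* is a candidate with no candidate strictly above it. Spots of kinds (a) and (b) are *links*, and $c_j$ denotes the closure that replaces the link $j$. Put $k_j=\mathrm{lev}(j)-\mathrm{lev}(p)$.

**Lemma 7.1 (Spots and tasks).** If $c{\downarrow}$ is $d$-bounded, then $\mathrm{tasks}_d(c{\downarrow})$ is the concatenation, over the spots $j$ in preorder, of the following lists:

- $\mathrm{tasks}_{d+k_j}(c_j{\downarrow})$, if $j$ is a link;
- the single task $(j,\ e\cdot y_{d+1}\cdots y_{d+k_j},\ \epsilon){\downarrow}$ at depth $d+k_j$, otherwise.

In particular, $c$ is normal iff it has no spot.

Let $V$ list all nodes in preorder, with label $\ell$ on the occurrences of $x_\ell$ and $\bot$ elsewhere. We store $U(e)$ with each environment, using Lemma 6.1 on $V$.

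**Lemma 7.2 (Enumeration).** The spots of a closure can be enumerated in preorder, in rounds. Each round uses two successor queries and constant further time. It reports a spot, passes a patch, or ends the enumeration.

Each closure keeps the state of its enumeration and the spots found so far, so no round is ever repeated.

**Shortcuts.** When a closure $c$ is created, we enumerate until two spots are found or the enumeration ends. This determines whether $c$ is normal. We also store

$$
(c^*,\delta(c))=\begin{cases}
(c_j^*,\ k_j+\delta(c_j))&\text{if $c$ has exactly one spot $j$, and $j$ is a link},\\
(c,\ 0)&\text{otherwise.}
\end{cases}
$$

Lemma 7.1 gives $\mathrm{tasks}_d(c{\downarrow})=\mathrm{tasks}_{d+\delta(c)}(c^*{\downarrow})$. If $c$ is not normal, then $c^*$ has either at least two spots or a single spot of kind (c).

**The strong machine.** It consists of two procedures and starts with $\mathrm{Norm}(\text{root},\epsilon,0)$.

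- $\mathrm{Norm}(b,e,d)$ runs the Skipping Machine from $(b,e,\epsilon,\epsilon)$. If this yields a non-normal closure $c$, it calls $\mathrm{Visit}(c,d)$.
- $\mathrm{Visit}(c,d)$ sets $d'=d+\delta(c)$ and goes through the spots $j$ of $c^*=(p,e,L)$, computing them on demand. For a link it calls $\mathrm{Visit}(c_j,d'+k_j)$. For any other spot it calls $\mathrm{Norm}(j,\ e\cdot y_{d'+1}\cdots y_{d'+k_j},\ d'+k_j)$.

The output is the tree of calls to Norm, each labelled by its resulting closure and its depth. A node of this tree denotes the read-back of its closure, with the tasks replaced by the terms that its children denote.

**Theorem 7.3 (Strong evaluation).** The principal transitions of the strong machine correspond, in order, to the steps of the strong evaluation of $t_0$. The first $n$ of them are executed in time $O(m+n\sqrt m)$. If the evaluation has exactly $n$ steps, the machine halts within this bound and its output denotes the normal form, which can then be printed in time $O(\sqrt m)$ per constructor.

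## 8 The Optimal Overhead

### 8.1 Sessions

We compare four online problems. Each has an *instance* of size $m$, followed by a *session* of commands. Each command has a *price* and must be answered before the next is revealed.

**Open sessions.** The instance is an abstraction $f_0$, possibly open. A command $\mathrm{apply}(i,\kappa,h)$ names a stored abstraction $f_i$, a Boolean $\kappa$, and a bound $h\ge1$. It evaluates $f_i\,\kappa$ weakly, until a fireball is reached or $h$ steps have been made, and answers with the number of steps. If command number $j$ reaches a fireball, this is stored as $f_j$. The price is one plus the number of steps.

**Strong sessions.** These also allow $\mathrm{normalise}(i)$, for a stored fireball whose strong evaluation terminates. The answer is the number of strong steps, and the price is one plus this number.

**Dense disjointness.** The instance is a family $T_1,\dots,T_B\subseteq\{1,\dots,r\}$, of size $m=r+B+\sum_i|T_i|$. One may *submit* a set $S\subseteq\{1,\dots,r\}$, at price $r$. One may also *ask* whether a previously submitted set meets a given $T_i$, at price $1$.

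**Sparse disjointness.** This is the same problem, except that submitting $S$ has price $|S|+1$.

An algorithm receives the instance and a bound $n$ on the total price. It may be randomised, and on every fixed session all its answers must be correct with probability at least $2/3$. It has *exponent* $\gamma\ge0$ if, for some constant $C$, it runs in time

$$\widetilde O(m^C+n\,m^\gamma),$$

where $\widetilde O$ hides powers of $\log(m+n)$. Thus arbitrary polynomial preprocessing is allowed. Let $\gamma_{\rm open}$, $\gamma_{\rm strong}$, $\gamma_{\rm dense}$, and $\gamma_{\rm sparse}$ be the infima of the achievable exponents.

**Theorem 8.1 (Evaluation and disjointness).**

$$\gamma_{\rm dense}=\gamma_{\rm open}\le\gamma_{\rm strong}\le\min\{\gamma_{\rm sparse},1/2\}.$$

In the OMv problem one receives an $N\times N$ Boolean matrix and then $N$ Boolean vectors. Each matrix-vector product must be output before the next vector arrives. The *OMv conjecture* [13] states that for no $\varepsilon>0$ can this be done in total time $O(N^{3-\varepsilon})$ with error probability at most $1/3$.

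**Theorem 8.2 (Optimality).** The following are equivalent:

1. the OMv conjecture holds;
2. $\gamma_{\rm open}=1/2$;
3. $\gamma_{\rm strong}=1/2$.

The same sessions on closed terms take time $O(m+n)$ by the argument of Section 5. The terms in the lower bound have just one free variable. Under OMv, one free variable therefore moves the exponent from $0$ to $1/2$.

### 8.2 Single Runs

The next reduction uses only pure terms. It applies even to algorithms that do not simulate evaluation.

**Theorem 8.3 (Cliques).** Fix $k\ge3$. From a graph on $N$ vertices one can build, in time $O(N^2)$, a pure term of size $O(N^2)$ with the following property. If the graph has a $k$-clique, the term diverges. Otherwise it evaluates to a variable in $O(N^{k-1})$ steps. This holds for both weak and strong evaluation.

Suppose that termination within $n$ steps could be decided in time $O(m^C+n\,m^{1/2-\varepsilon})$, with $0<\varepsilon\le1/2$. Then $k$-Clique could be solved in time $O(N^{k-2\varepsilon})$ for every $k\ge\max\{3,2C+1\}$. Such bounds are known through fast matrix multiplication. They are conjectured to be impossible for combinatorial algorithms, an informal class that excludes it [16].

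## 9 Conclusions

The bilinear cost of crumbling machines comes from copying code and visiting inert bites. Avoiding both gives constant overhead for closed terms and square-root overhead for open and strong evaluation. For sessions, the open exponent is exactly that of dense online set disjointness.

We have not proved an unconditional lower bound with exponent $1/2$. By Theorem 8.2, doing so for sessions would prove the OMv conjecture. For single runs, it remains open whether algebraic algorithms can lower the exponent.

# Technical Appendix

## A Proofs of Section 2 (calculi)

**Proof of Lemma 2.1.**

1. By the grammar, a bite is a fireball iff its weak children are fireballs and its head is not practical. The claim follows by induction on the term.
2. The hole of a right context is reached by weak edges. For such a hole, the nodes of the region that precede it are those in the regions of certain arguments: the arguments of the applications at which the path to the hole enters the function. The grammar requires exactly these arguments to be fireballs. Apply (1).
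3. The root redexes are exactly the cuts whose weak children are fireballs, and exactly one rule applies to each. By (1) and (2), a node is a root redex in a right context iff it is a cut of the root region with no earlier cut in that region.
4. Following heads from the root of an inert term leads to a free variable. ∎

**Proof of Lemma 2.2.** Weak children of fireballs are fireballs, so every task is a body. Every non-fireball subterm lies in a task. Hence the tasks are the maximal non-fireball bodies. A cut is not a fireball, and every non-fireball contains a cut, so $f$ is normal iff it has no task.

Rewriting inside a task does not change the region of any strict ancestor of that task. These ancestors therefore remain fireballs. Consider the first task whose current reduct is not normal. Every subtree that branches off before the path to it is normal. The definition of strong evaluation thus descends to this task and performs its next step. ∎

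## B Proofs of Section 4 (the machine)

**Proof of Lemma 4.1.** The terms inserted by read-back are fireballs. By Lemma 2.1(1), every cut in the root region is therefore a surviving bite of the crumble of $b$.

A surviving bite with an unpatched head is a cut iff it is hot. Indeed, such a head keeps its constructor, unless it is a variable $x_\ell$. In that case it becomes practical iff $\ell\in P(e)$. This settles the case $L=\epsilon$.

Let $L=L'\cdot(q_0,c)$. The surviving bites before $q_0$ are not ancestors of $q_0$. By soundness and Lemma 2.1(2), none of them is a cut.

All bites after $q_0$ survive. If one of them has a patched head, that head is $q_0$, because a bite immediately follows its head. This bite is not hot, it is the first node after $q_0$, and it is a cut iff $c$ is practical. Every other bite after $q_0$ is a cut iff it is hot. These are the clauses defining $\mathrm{next}$. The last assertion follows from Lemma 2.1(1). ∎

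**Proof of Theorem 4.2.** Initial states are sound. Consider a sound state, and note that right contexts are closed under composition.

Suppose that $q=\mathrm{next}(b,e,L)$ exists. By Lemmas 4.1 and 2.1(3), $(b,e,L){\downarrow}=R\langle s\rangle$, where $R$ is a right context and $s$ is the root redex at $q$. The patches outside $q$ are exactly $L_0$, so $R=F{\downarrow}$. The weak children of $s$ are fireballs. Hence the uses of $\mathrm{cl}$ are legitimate, and their results read back to these children. In particular, $c_h$ is practical.

- In the first transition, let $c_a=\mathrm{cl}(\mathrm{arg}(q),e,L_a)$. The abstraction $p$ binds $x_{|e'|+1}$. Thus $(b',e'\cdot c_a,\epsilon)$ is a triple, and it reads back to the body of $c_h{\downarrow}$ with $c_a{\downarrow}$ substituted for this variable.
- In the second, $\mathrm{lev}(b')=\mathrm{lev}(b)$, and $(b',e,\epsilon)$ reads back to the selected branch.
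- The remaining cases are exactly the two error rules, and the new patch replaces $s$ with $\mathsf{err}$.

Each transition therefore contracts $s$. The new state is sound because $F{\downarrow}$ is a right context. This proves (1).

If $\mathrm{next}$ is undefined, $(b,e,L){\downarrow}$ is a fireball by Lemma 4.1, which gives (3). A return plugs this fireball into the hole of the top frame, which gives (2). The new state is sound because that frame reads back to a right context.

Finally, each return pops a frame and only principal transitions push one. This gives (4). ∎

## C Proofs of Section 6 (open case)

**Proof of Lemma 6.1.** Cut the label sequence into $O(\sqrt m)$ blocks of length at most $\lceil\sqrt m\rceil$. One scan computes, for each label, the list without repetitions of the blocks that contain it.

A set $S$ is represented by two arrays. The first is a directory of $O(\sqrt m)$ pointers to pages of $O(\sqrt m)$ bits, which hold the characteristic vector of $S$. Membership thus takes constant time. The second has one flag per block, telling whether the block contains a label in $S$.

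For the empty set, all pointers lead to one zero page and all flags are off. To insert $\ell$, copy the directory, the page of $\ell$, and the flags. Then set the bit of $\ell$ and the flags of its blocks. The old set is unchanged.

To compute $\mathrm{succ}(S,i)$, scan the rest of the block containing $i$. If this fails, find the next flagged block and scan it. Each operation takes time $O(\sqrt m)$. ∎

## D Proofs of Section 7 (strong case)

**Proof of Lemma 7.1.** By Lemma 2.2, we must find the maximal non-fireball bodies of $c{\downarrow}$. The root is a fireball. Every other body is a surviving node of $t_p$ or lies in an inserted term.

Let $j\ne p$ be a surviving body. There is no patch below $j$, since patches lie in the region of $p$. With our naming of binders, the subterm at $j$ is $(j,e\cdot y_{d+1}\cdots y_{d+k_j},\epsilon){\downarrow}$. Adding names does not change $P(e)$. By Lemma 4.1, this subterm fails to be a fireball iff $j$ is a candidate of kind (c).

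A term inserted at $j$ is a fireball at depth $d+k_j$. It contains a non-fireball iff it is not normal, that is, iff $j$ is a candidate of kind (a) or (b).

Keeping the maximal occurrences, in preorder, gives the stated list. Each spot contributes at least one task, which gives the last assertion. ∎

**Proof of Lemma 7.2.** The node $p$ is neither patched nor a candidate. Keep a preorder cursor $i$, initially just after $p$. A round finds the least node $j\ge i$ of one of three types:

- a patched node, read from the next item of $L$;
- a variable with label in $U(e)$, found by one query on $V$;
- a body with a hot bite, found by one query on $W$.

The last query starts at the crumble of the first body at or after $i$, a position that we tabulate in advance. It is correct because $W$ lists the bodies in preorder. Within the subtree of $p$ the three types are disjoint.

If there is no such node in the subtree of $p$, stop. Otherwise report $j$, unless it is patched with a normal closure, and move the cursor past the subtree of $j$.

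By induction, every patch or candidate before the cursor lies in a subtree already passed. Together with the minimality of $j$, this shows that no patch or candidate is strictly above $j$. Every reported node is therefore a spot. No spot is missed, since none lies strictly below a patch or another spot. ∎

**Proof of Theorem 7.3.**

*Correctness.* By Lemma 7.1 and induction on closures, $\mathrm{Visit}(c,d)$ calls Norm on the elements of $\mathrm{tasks}_d(c{\downarrow})$ in order, for as long as these calls return. In particular, each call to Norm at depth $d$ receives a $d$-bounded term, and each call except the first receives a non-fireball.

We prove by induction on $n$ that a call on a non-fireball simulates the first $n$ strong steps, and returns the normal form if there are at most $n$ steps. The case $n=0$ is trivial. For $n>0$, Theorem 4.2 shows that the call first simulates weak evaluation, which takes at least one step. If this ends, Lemma 2.2 and the induction hypothesis apply to the successive tasks. The same argument then covers an initial term that is a fireball.

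*Number of calls.* Consider the run up to its $n$-th principal transition, or to its end if there are exactly $n$. Every call to Norm except the first begins with a principal transition, so there are at most $n+1$ such calls. By Lemma 4.4, they create $O(n+1)$ closures, environments, and patches in total.

Consider the forest formed by the completed calls to Visit, with the calls to Norm that they make as leaves. Every internal node has at least two children or has a leaf as its only child. There are therefore at most $2(n+1)$ completed calls to Visit.

The pending calls to Visit are nested. We claim that their closures $c^*$ are distinct. Say that a closure *sees* the closures in its environment and patches, and transitively those that they see. It sees only older closures. During a call working on $c^*$, every closure handled by a nested call is either seen by $c^*$ or created after the call began. This property is preserved by lookups, by following patches and shortcuts, and by creating closures. Since $c^*$ is of neither kind, the claim follows. Hence there are $O(n+1)$ pending calls.

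*Number of rounds.* Each patch is passed at most once, and each enumeration ends at most once. At most two spots are reported when a closure is created. Each later report is followed by a call. There are thus $O(n+1)$ rounds.

*Environments.* A non-empty run of consecutive names is stored as one node of the environment tree, holding its first index and its length. It shares the sets $P$ and $U$ of its parent. Every node also stores $|e|$. The tree has depth at most $m$, so a lookup takes time $O(\log m)$, by binary search with level ancestor queries. All depths and offsets are polynomial in $m+n$ and fit in a constant number of words.

*Total cost.* The run makes $O(n+1)$ insertions and successor queries, and takes time $O(m+n\log m)$ apart from them. Lemma 6.1 gives the bound.

*Printing.* Traverse closures as in Section 4.3, naming binders by depth. At each body other than the root of the current closure, one hot search tells whether it is a task. If it is, print the next child in the output tree instead. Each constructor costs a constant number of searches and lookups. ∎

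## E Proofs of Section 8 (optimal overhead)

All answers in the problems below are uniquely determined. Running logarithmically many independent copies and taking majorities makes the error probability of a subroutine inverse polynomial. Our reductions are deterministic, so until the first error they issue a fixed sequence of commands. A union bound therefore applies, and a clock bounds the time after an error. We use this without further mention.

**Lemma E.1 (Segments).** In a rooted tree with $\nu$ nodes, let $r$ be a power of two. An *$r$-segment* consists of a node whose depth is a positive multiple of $r$, together with its $r-1$ nearest ancestors. The path to a node of depth $D$, root excluded, can be covered by $O(\log(D+1))$ segments that lie on it and depend only on that path. Over all paths, at most $\nu/r$ distinct $r$-segments are used for each $r$.

*Proof.* Assume $D\ge1$ and put $g(r)=(\lfloor D/r\rfloor-1)\,r$. Use the $1$-segment at depth $D$. For each $r$, also use the $r$-segments ending at depths $g(r)$ and $g(r)-r$, when these are positive. The latter cover the positive depths in $(g(r)-2r,\ g(r)]$. Since $g(1)=D-1$ and $g(2r)\ge g(r)-2r$, the whole path is covered.

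The last node of a used $r$-segment starts a downward path of $r$ nodes. For distinct last nodes these paths are disjoint: they lie in disjoint subtrees if the depths agree, and in disjoint depth ranges otherwise. There are therefore at most $\nu/r$ such nodes. ∎

**Proof of Theorem 8.1.** Clearly $\gamma_{\rm open}\le\gamma_{\rm strong}$.

*Running sessions.* Store fireballs as closures. To apply an abstraction $(p,e,\epsilon)$ with body $b$ to $\kappa$, count one step and run the machine from $(b,\ e\cdot(\kappa,\epsilon,\epsilon),\ \epsilon,\ \epsilon)$. Stop at a final state or just before step $h+1$. To normalise a non-normal closure $c$, call $\mathrm{Visit}(c,0)$.

All calls to Visit complete. Lemma 4.4 and the counts in Appendix D thus show that a session of price $n$ creates $O(n+1)$ environments, makes $O(n+1)$ successor queries, and otherwise takes time $\widetilde O(m+n)$. Lemma 6.1 gives $\gamma_{\rm strong}\le1/2$.

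*Proof that $\gamma_{\rm strong}\le\gamma_{\rm sparse}$.* We replace Lemma 6.1 by a disjointness algorithm. We treat $W$ and $P$; the argument for $V$ and $U$ is the same. The label $0$ is handled by a static table.

For each dyadic interval $J$ of positions in $W$, let $T_J$ be its set of positive labels. These sets form an instance of size $O(m\log m)$. A successor query reduces to $O(\log m)$ tests of whether $P(e)$ meets some $T_J$: decompose the suffix into dyadic intervals, find the first positive one, and descend into it.

Each node of the environment tree contributes at most one element to $P$, and $P(e)$ is the set of contributions on the path to $e$. Cover this path by Lemma E.1. Submit the contributions of a segment the first time that it is used. A test then becomes $O(\log m)$ disjointness questions.

An $r$-segment is read in time $O(r)$ and submitted at price at most $r+1$. By Lemma E.1, submissions have total price $O(n+1)$ at each of the $O(\log m)$ scales. The resulting session has price $\widetilde O(n+1)$, and the remaining bookkeeping takes time $\widetilde O(m+n)$.

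*Proof that $\gamma_{\rm open}\le\gamma_{\rm dense}$.* Open sessions use no names, so a node at depth $\ell$ can contribute only $\ell$. An $r$-segment ending at depth $kr$ therefore contributes a subset of $((k-1)r,\ kr]$.

Use one dense instance for each power of two $r\le m$. Its sets are the non-empty intersections $T_J\cap((k-1)r,\ kr]$, for all $J$ and $k$, shifted into $\{1,\dots,r\}$. They are indexed by $(J,k)$ in a search tree, and the instance has size $O(m\log m)$. Submit segments after the same shift, at price $r$. The previous counts are unchanged.

*Proof that $\gamma_{\rm dense}\le\gamma_{\rm open}$.* Given $T_1,\dots,T_B$, let $z$ be a free variable and $I$ the identity. For $T_i=\{j_1,\dots,j_s\}$, put

$$A_i=\lambda a.\ z\,(w_{j_1}z)\cdots(w_{j_s}z).$$

Let $E_{r+1}$ be a balanced binary decision tree with leaves $A_1,\dots,A_B$. Its internal nodes have the form $\lambda a.\ \mathsf{if}\ a\ \mathsf{then}\ D_1\ \mathsf{else}\ D_0$, where $D_1$ and $D_0$ are the two subtrees. For $j=r,\dots,1$, put

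$$E_j=\lambda a.\ (\lambda w_j.E_{j+1})\,(\mathsf{if}\ a\ \mathsf{then}\ I\ \mathsf{else}\ z).$$

The instance is $E_1$, which has size $O(m)$.

To submit $S$, apply $E_1$ successively to the $r$ bits of $S$, with three steps each. The stored result is $E_{r+1}$, with $w_j$ replaced by $I$ if $j\in S$ and by $z$ otherwise.

To ask about $T_i$, start from this result and reach the leaf $A_i$ by $O(\log m)$ commands of two steps each. Apply the leaf to $\mathsf{true}$ with $h=2$. After one step the term is a fireball iff $S\cap T_i=\emptyset$. The answer is therefore $1$ for disjoint sets and $2$ otherwise. The total price is $\widetilde O(n)$. ∎

**Proof of Theorem 8.2.** By Theorem 8.1, it suffices to prove two implications.

*If $\gamma_{\rm dense}<1/2$, then OMv fails.* Take an algorithm with exponent $\gamma<1/2$ and constant $C\ge1$. Cut the matrix into $O((N/d)^2)$ blocks of size $d\times d$, padding with zeros, where $d=\lceil N^{1/(2C)}\rceil$.

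The rows of a block form a dense instance of size $O(d^2)$. For each vector, submit its relevant part to each block and ask about all $d$ rows. Each block receives a session of price $2Nd$, which takes time

$$\widetilde O(d^{2C}+Nd^{1+2\gamma})=\widetilde O(Nd^{1+2\gamma}).$$

The total, including the combination of the answers, is $\widetilde O(N^3d^{2\gamma-1})$. This is $O(N^{3-\varepsilon})$ for some $\varepsilon>0$.

*If OMv fails, then $\gamma_{\rm sparse}<1/2$.* Suppose that OMv takes time $O(N^{3-\varepsilon})$, with $0<\varepsilon\le1$. Restarting after every $N$ vectors, we can compute $q$ online products in time $\widetilde O(N^3+qN^{2-\varepsilon})$.

Given a sparse instance, put $\theta=m^{1/2-\varepsilon/8}$ and $N=\lceil m/\theta\rceil$. Call a set *large* if it has more than $\theta$ elements. Call an element *frequent* if it belongs to more than $\theta$ of the sets $T_i$. There are at most $N$ large sets $T_i$ and at most $N$ frequent elements. Form their incidence matrix, padded to $N\times N$.

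Store all sets in search trees. When a large set $S$ is submitted, record which large $T_i$ it meets. One matrix-vector product handles its frequent elements. Scanning occurrence lists handles the others in time $O(\theta|S|)$. A question about two large sets is answered from this record. Any other question is answered by scanning a set that is not large.

At most $n/\theta$ large sets are submitted, so the total time is

$$\widetilde O\bigl(m^3+n\theta+(n/\theta)\,N^{2-\varepsilon}\bigr).$$

Since $(1/2+\varepsilon/8)(2-\varepsilon)\le1-\varepsilon/4$, we have $N^{2-\varepsilon}=O(\theta^2)$. Hence $\gamma_{\rm sparse}\le1/2-\varepsilon/8$. ∎

**Proof of Theorem 8.3.** Let the graph be simple, with vertices $1,\dots,N$. Put $H=\lambda g.\,g\,z$ and $\Omega=(\lambda x.xx)(\lambda x.xx)$. Write $w\triangleright u$ for $w\,(\lambda a.u)$, with $a$ fresh. Then $z\triangleright u$ is inert, while $H\triangleright u$ reduces to $u$ in two steps.

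Encode a set $S$ of vertices as $\langle S\rangle=\lambda g.\,g\,s_1\cdots s_N$, where $s_j=H$ for $j\in S$ and $s_j=z$ otherwise. For a vertex $i$ with set of neighbours $\Gamma(i)=\{j_1,\dots,j_l\}$, put

$$X_i=z\,(w_{j_1}\triangleright\Omega)\cdots(w_{j_l}\triangleright\Omega),\qquad Y_i=\lambda g.\,g\,u_{i1}\cdots u_{iN},$$

where $u_{ij}=w_j$ for $j\in\Gamma(i)$ and $u_{ij}=z$ otherwise. Define

$$
\begin{aligned}
Z_0&=\lambda s.\ s\,\bigl(\lambda w_1\cdots\lambda w_N.\ z\,(w_1\triangleright X_1)\cdots(w_N\triangleright X_N)\bigr),\\
G&=\lambda y.\lambda s.\ s\,\bigl(\lambda w_1\cdots\lambda w_N.\ z\,(w_1\triangleright y\,Y_1)\cdots(w_N\triangleright y\,Y_N)\bigr).
\end{aligned}
$$

Let $Z_{r+1}$ be the abstraction to which $G\,Z_r$ reduces in one step. We claim that $Z_r\langle S\rangle$ diverges weakly if $S$ contains an $(r+2)$-clique, and otherwise reaches a fireball in $O(N^{r+1})$ steps.

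The first $N+2$ steps substitute $s_j$ for each $w_j$. The arguments of $z$ are then evaluated in turn, and those with $i\notin S$ are already inert.

- For $r=0$, an argument with $i\in S$ reaches the instance of $X_i$ in two steps. This is a fireball if $S\cap\Gamma(i)=\emptyset$, and diverges otherwise.
- For $r>0$, it reaches $Z_{r-1}\langle S\cap\Gamma(i)\rangle$ in two steps. The set $S$ contains an $(r+2)$-clique iff $S\cap\Gamma(i)$ contains an $(r+1)$-clique for some $i\in S$.

The claim follows by induction on $r$. The required term is

$$(\lambda a.z)\ \bigl(G(G\cdots(G\,Z_0))\ \langle\{1,\dots,N\}\rangle\bigr),$$

with $k-2$ copies of $G$. It has size $O(N^2)$. It diverges weakly if the graph has a $k$-clique, and otherwise reaches $z$ in $O(N^{k-1})$ weak steps. In both cases its strong evaluation coincides with its weak evaluation. ∎
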